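\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ram}{\mathfrak{a}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Ai}{\mathrm{Ai}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The sharp factorial growth of topological recursion}
\author{Claude}
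\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the correlators and free energies of topological recursion by $\sC^{2g-2+n}\,\Gamma(2g-2+n)$, uniformly in $g$ and $n$, for ramification points of any order. For regular spectral curves we continue their Borel transforms to a star-shaped domain read off from the Stokes lines. The resulting exponential growth rate is attained by the correlators near each ramification point, and by the free energies of generic hyperelliptic curves, where it is set by the shortest saddle connection. In these cases we obtain asymptotic equivalents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Incipit}
Topological recursion \cite{EO07} attaches to a spectral curve $\mathcal S=(\Sigma,x,y,\omega_{0,2})$ correlators $\omega_{g,n}$ and free energies $F_g=\omega_{g,0}$. Depending on the curve, they count maps, or compute volumes of moduli spaces or Gromov--Witten invariants. Throughout, we write
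\[
\chi=2g-2+n .
\]
Instanton calculus predicts a large genus behaviour $\Gamma(\chi+\beta)A^{-\chi}$, where the action $A$ is an integral of $y\,\dd x$ \cite{MSW08,GM23,EGGLS24,IM24}. The prediction has two parts: the factorial order and the value of $A$.

Borot, Eynard and Giacchetto \cite{BEG} proved the first part, as an upper bound, for regular curves with simple ramification. This improved the $(5g)!$ bound of \cite{Eyn19}. Their comparison with the Painlev\'e~I curve does not give the optimal $A$, and leaves higher ramification open. They note that irregular simple ramification would follow from a uniform bound on $\Theta$-class intersection numbers, and such a bound has since appeared in \cite{GNYZ}.

To our knowledge, the second part has been proved only for special curves. These include the Airy, Bessel and $r$-Airy curves \cite{Agg21,EGGGL,GNYZ,GYZ26}, the Painlev\'e~I curve \cite{Kap04}, and the curves of hypergeometric type, whose free energies are explicit \cite{IK22}. For Weil--Petersson volumes the rate is in \cite{MZ15}. The constant was found recently in \cite{W26} and \cite{LX26}, in each case along a one-parameter family ending at Painlev\'e~I. Borel summability for the genus zero curves of the six Painlev\'e equations is proved in \cite{ALM26}. These works rely on positivity, a closed formula, or a differential equation attached to the curve. We ask none of this of $\mathcal S$.

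\subsection{Main results}
Let $\ram$ be the finite set of ramification points; the definitions are recalled in Section~\ref{sec:def}. Fix a Hermitian metric on $\Sigma$. For a compact set $K\subset\Sigma\setminus\ram$, let $\|\omega_{g,n}\|_K$ be the supremum norm on $K^n$, which is $|F_g|$ if $n=0$. Our first result removes the hypotheses on the ramification.

\begin{main}\label{thm:A}
Let $\mathcal S$ have ramification points of arbitrary orders, regular or not. For each $K$ there is $\sC>0$ such that
$\|\omega_{g,n}\|_K\le\sC^{\chi}\,\Gamma(\chi)$
for all $g,n\ge0$ with $\chi>0$.
\end{main}

Since $\Gamma(\chi)\le(3g-3+2n)!/(g!\,n!)$, this contains the main theorem of \cite{BEG}.

To identify the exponential rate, suppose that $\mathcal S$ is \emph{regular}, as in \cite{BEG}: each $a\in\ram$ is a simple zero of $\dd x$, the function $y$ is holomorphic there, and $\dd y(a)\neq0$. Let $\sigma_a$ be the local involution. The form $\lambda_a=y\,\dd x-\sigma_a^*(y\,\dd x)$ has a double zero at $a$. Hence there is a local parametrisation $w\mapsto z_a(w)$ with
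\begin{equation}\label{eq:action}
z_a(0)=a,\qquad z_a(-w)=\sigma_a(z_a(w)),\qquad z_a^*\lambda_a=\dd\Phi,\qquad\text{where }\Phi(w)=\tfrac43w^3 .
\end{equation}
It maps radii to Stokes lines. For $\xi\in\C$ put
\[
T(\xi)=\Phi^{-1}([0,\xi]),\qquad T_2(\xi)=\{(w,w')\in T(\xi)^2:\ \Phi(w)+\Phi(w')\in[0,\xi]\}.
\]

\begin{definition}\label{def:Omega}
Let $\Omega(K)$ be the set of $\xi\in\C$ such that, for all $a,b\in\ram$:
\begin{itemize}
\item[(U1)] $z_a$ continues along the six segments $\pm T(\xi)$ as a local biholomorphism into $\Sigma\setminus K$, and $z_a(w)\ne z_a(-w)$ there for $w\neq0$;
\item[(U2)] $z_a(w)\neq z_b(-w')$ for $(w,w')\in T_2(\xi)\setminus\{(0,0)\}$.
\end{itemize}
This is an open star-shaped neighbourhood of $0$. Let $\sA(K)\in(0,\infty]$ be the distance from $0$ to its complement, and put $\sA=\sA(\emptyset)$.
\end{definition}

\begin{main}\label{thm:B}
Let $\mathcal S$ be regular and fix $n\ge0$. For $z_1,\dots,z_n\in K$, the Borel transform
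\[
\sum_{g:\ \chi>0}\omega_{g,n}(z_1,\dots,z_n)\,\frac{\xi^{\chi-1}}{\Gamma(\chi)}
\]
extends holomorphically to $\Omega(K)$, and
\begin{equation}\label{eq:rate}
\limsup_{g\to\infty}\Bigl(\frac{\|\omega_{g,n}\|_K}{\Gamma(\chi)}\Bigr)^{1/\chi}\le\frac1{\sA(K)} .
\end{equation}
For the free energies one may take $K=\emptyset$.
\end{main}

We call a regular curve \emph{two-sheeted} if the $\sigma_a$ are the germs of one involution $\sigma$ of $\Sigma$ with fixed set $\ram$, and the $\lambda_a$ are the germs of one holomorphic form $\lambda=-\sigma^*\lambda$. Poles of $\lambda$ are deleted from $\Sigma$ beforehand. A \emph{ray} is a geodesic of the flat metric $|\lambda|$ which starts at a point of $\ram$ and is continued until it reaches a zero of $\lambda$ or leaves $\Sigma$. A ray ending in $\ram$ is a \emph{saddle connection}. For a ray $\gamma$ of finite length, put $A_\gamma=\int_\gamma\lambda$ and $\hat\gamma=\gamma-\sigma\gamma$. Lemma~\ref{lem:rays} shows that
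\begin{equation}\label{eq:slits}
\Omega(\emptyset)=\C\setminus\textstyle\bigcup_\gamma\,[1,\infty)\,A_\gamma ,
\end{equation}
so $\sA$ is the length of the shortest ray.

To state the asymptotics, write $(z_a\times z_b)^*\omega_{0,2}=\delta_{ab}\frac{\dd w\,\dd w'}{(w-w')^2}+\phi_{ab}$. Define the following germs, which we always continue along segments from the origin:
\begin{equation}\label{eq:GPQ}
G_{ab}(w,w')=\int_{-w}^{w}\int_{-w'}^{w'}\phi_{ab},\qquad
P_a(w)=e^{G_{aa}(w,w)/2},\qquad Q_{ab}(w,w')=e^{G_{ab}(w,w')} .
\end{equation}

\begin{main}\label{thm:C}
Let $\mathcal S$ be regular, fix $z_1,\dots,z_n\in\Sigma\setminus\ram$, and let $g\to\infty$.
\begin{itemize}
\item[(i)] Let $n\ge1$ and $z_1=z_a(w_*)$ with $|\Phi(w_*)|<\sA(\{z_2,\dots,z_n\})$. Suppose that $z_b(w)=z_1$ has no other solution $(b,w)$ with $|w|\le|w_*|$. Both conditions hold if $z_1$ is close enough to $a$. Then $\sA(\{z_1,\dots,z_n\})=|\Phi(w_*)|$ and
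\[
\omega_{g,n}(z_1,\dots,z_n)=\frac{(-1)^n\,\Gamma(\chi)}{2\pi\,\Phi(w_*)^{\chi}}
\Bigl(P_a(w_*)\frac{\dd w_*}{w_*}\prod_{i=2}^n\int_{z_a([-w_*,w_*])}\omega_{0,2}(\cdot,z_i)+o(1)\Bigr).
\]
\end{itemize}
Now let $\mathcal S$ be two-sheeted with $\sA<\infty$, let $n\ge0$, and let the $z_i$ be at $|\lambda|$-distance greater than $\sA$ from $\ram$. In each of the two cases below, the set $\mathcal R$ of rays of length $\sA$ is finite and
\begin{equation}\label{eq:asym}
\omega_{g,n}(z_1,\dots,z_n)=(-1)^n\,\Gamma(\chi+\beta)\Bigl(\sum_{\gamma\in\mathcal R}\frac{c_\gamma}{A_\gamma^{\chi}}\prod_{i=1}^n\int_{\hat\gamma}\omega_{0,2}(\cdot,z_i)+o(\sA^{-\chi})\Bigr).
\end{equation}
\begin{itemize}
\item[(ii)] Every $\gamma\in\mathcal R$ ends at a simple zero of $\lambda$. Then $\beta=-\frac12$ and $c_\gamma=p_\gamma/(12\pi^{3/2})$, where $p_\gamma\ne0$ is the limit of $(1-\Phi(w)/A_\gamma)^{1/2}P_a(w)$ as $z_a(w)$ runs along $\gamma$.
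\item[(iii)] Every $\gamma\in\mathcal R$ is a saddle connection. Then $\beta=1$ and
\[
c_\gamma=\frac{\varepsilon_\gamma}{8\pi^2}\exp\Bigl(\frac12\oint_{\hat\gamma}\oint_{\hat\gamma}\omega_{0,2}\Bigr),
\]
where $\varepsilon_\gamma=1$ if the endpoints of $\gamma$ differ and $\varepsilon_\gamma=-1$ otherwise.
\end{itemize}
\end{main}

The double period is the period of the holomorphic form $\oint_{\hat\gamma}\omega_{0,2}(\cdot,z)$. Whenever the main term does not vanish identically in $g$, equality holds in \eqref{eq:rate} for $K=\{z_1,\dots,z_n\}$. By (i), this happens on every regular curve. For the free energies we obtain the following.

\begin{maincor}\label{cor:D}
Consider the rational quadratic differentials $q(x)\,\dd x^2$ with at least three zeros, all simple, and with poles of prescribed orders $\ge2$, one of them at infinity. For almost every such $q$, the curve $y^2=q(x)$, with $\ram$ the zeros of $q$ and with any $\omega_{0,2}$, satisfies
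\[
F_g\sim\frac{N}{2\pi^2}\,\exp\Bigl(\frac12\oint_{\hat\gamma}\oint_{\hat\gamma}\omega_{0,2}\Bigr)\,\frac{(2g-2)!}{\bigl(\oint_{\hat\gamma}y\,\dd x\bigr)^{2g-2}} .
\]
Here $\gamma$ is a shortest saddle connection and $N$ is a non-zero integer.
\end{maincor}

\subsection{Proof strategy}
Theorem~\ref{thm:A} comes from a direct induction on the supremum of the amplitudes (Section~\ref{sec:ampl}). No reference curve is involved, so signs play no role.

In the coordinates \eqref{eq:action}, a regular curve consists of Airy curves coupled through $\omega_{0,2}$ (Section~\ref{sec:TR}). We write the Airy partition function as a Fredholm determinant on three half-lines. The coupling can then be carried out exactly, and the partition function of $\mathcal S$ becomes a sum of integrals over $k$ points on the Stokes lines, with weights $P_a$ and pair interactions $Q_{ab}$ (Section~\ref{sec:Airy}). Its Borel transform at $\xi$ involves only configurations whose \emph{total} action lies near $[0,\xi]$, which explains Definition~\ref{def:Omega}. The sum over $k$ converges because the interactions cost $e^{Ck^{4/3}}$ while the determinant gains $e^{-ck^{3/2}}$. The term $k=1$ dominates in Theorem~\ref{thm:C}(i) and (ii), and the term $k=2$ in (iii) (Section~\ref{sec:proof}).

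\subsection{Comments}
We use two known results on topological recursion: the graph sum of \cite{Eyn14,DOSS14} and the determinantal formula for the Airy curve \cite{BE09,BDY16}. Several ideas have precedents. The induction of Section~\ref{sec:ampl} is in the spirit of the a priori bound of \cite{Agg21}. Determinantal formulae were applied to large genus asymptotics in \cite{EGGGL}. The Airy kernel and the Airy Riemann--Hilbert problem were related to the Witten--Kontsevich function in \cite{Oko02,BC17}. Our points are the instantons of \cite{MSW08,EGGLS24}. Integrating them over a Stokes graph, with a Fredholm determinant as the outcome, is close to the construction of conformal blocks by Hao and Neitzke \cite{HN24}.

Some questions remain open. With three or more sheets, (U1) or (U2) may fail where one expects a new Stokes line rather than a Borel singularity. Theorem~\ref{thm:B} holds for such curves, but we do not claim that it is optimal for their free energies. For irregular or higher ramification we obtain the factorial order and not the optimal rate. Finally, we do not bound the Borel transform at infinity, so we do not prove Borel summability.

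\section{Topological recursion: correlators and Stokes lines}\label{sec:TR}

The letters $C,c$ denote positive constants, independent of $g$, $n$ and $k$, which may change from line to line.

\subsection{Spectral curves and the recursion}\label{sec:def}
A spectral curve consists of a Riemann surface $\Sigma$, possibly multivalued functions $x,y$ with meromorphic differentials, and a symmetric bidifferential $\omega_{0,2}$ which is holomorphic except for a double pole of biresidue $1$ on the diagonal. Residues are taken at a finite set $\ram$ of zeros of $\dd x$, near which $\omega_{0,1}=y\,\dd x$ is holomorphic.

Let $r_a\ge2$ be the order of $x-x(a)$ at $a$. For $z$ near $a$, let $\mathfrak f(z)$ be the set of the other $r_a-1$ nearby points with the same value of $x$. We assume only that no denominator below vanishes identically. For $n\geq1$ and $\chi>0$, the recursion \cite{EO07,BE13} reads
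\begin{equation}\label{eq:TR}
\omega_{g,n}(z_1,\dots,z_n)=-\sum_{a\in\ram}\Res_{z=a}\sum_{\emptyset\ne Y\subseteq\mathfrak f(z)}
\frac{\int_a^z\omega_{0,2}(z_1,\cdot)}{\prod_{z'\in Y}(\omega_{0,1}(z')-\omega_{0,1}(z))}
\sum\prod_i\omega_{g_i,|L_i|+|J_i|}(L_i,z_{J_i}).
\end{equation}
The last sum runs over partitions $\{L_i\}$ of $\{z\}\cup Y$, decompositions $\{2,\dots,n\}=\bigsqcup J_i$ with possibly empty parts, and genera with $\sum(g_i-1)=g-1-|Y|$. Factors $\omega_{0,1}$ are excluded. The numbers $\chi_i=2g_i-2+|L_i|+|J_i|\ge0$ therefore satisfy
\begin{equation}\label{eq:chi}
\textstyle\sum_i\chi_i=\chi-|Y| .
\end{equation}
The correlators are symmetric under the admissibility conditions of \cite{BBCCN}; Theorem~\ref{thm:A} does not use this. For $g\ge2$ one sets
\[
F_g=\frac1{2-2g}\sum_{a}\Res_{z=a}\Bigl(\int_a^z\omega_{0,1}\Bigr)\omega_{g,1}(z).
\]

\subsection{Regular curves as coupled Airy curves}
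In the rest of this section $\mathcal S$ is regular. The recursion then depends only on $\sigma_a$, $\lambda_a$ and $\omega_{0,2}$. By \eqref{eq:action}, we may replace $(x,y)$ near each $a$ by the Airy curve $(w^2,w)$. With the standard bidifferential, its correlators are
\begin{equation}\label{eq:Airy}
\omega^{\Ai}_{g,n}=\bigl(-\tfrac12\bigr)^{\chi}\sum_{d_1+\dots+d_n=3g-3+n}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod_{i=1}^n\frac{(2d_i+1)!!\,\dd w_i}{w_i^{2d_i+2}} .
\end{equation}
We pair forms with odd power series by $\langle\omega,f\rangle=\frac12\Res_{w=0}f\omega$, in each variable. For a linear form $I$ on differentials with poles in $\ram$, set
\[
f^I_a(w)=I\Bigl[z\mapsto\int_{z_a(-w)}^{z_a(w)}\omega_{0,2}(\cdot,z)\Bigr],
\]
where $I$ is applied to each Taylor coefficient in $w$.

\begin{theorem}[\cite{Eyn14}, {\cite[Theorem~3.7]{DOSS14}}]\label{thm:graph}
For $n\ge1$ and $\chi>0$,
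\[
(I_1\otimes\dots\otimes I_n)[\omega_{g,n}]=\sum_{\mathcal G}\frac1{|\mathrm{Aut}\,\mathcal G|}
\Bigl\langle\prod_{v}\omega^{\Ai}_{g(v),n(v)},\ \prod_{\text{edges }\{h,h'\}}G_{a(h)a(h')}(w_h,w_{h'})\prod_{i=1}^nf^{I_i}_{a(i)}(w_i)\Bigr\rangle .
\]
The sum runs over connected stable graphs of genus $g$ with $n$ labelled legs and with vertices coloured by $\ram$. Each half-edge or leg $h$ carries a variable $w_h$ and the colour $a(h)$ of its vertex.
\end{theorem}

\begin{lemma}\label{lem:graph0}
For $n=0$ and $g\ge2$ the same graph sum, with $\omega^{\Ai}_{g,0}=0$, equals $F_g$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:graph}, $(2-2g)F_g$ is the sum over graphs with one leg carrying $\Phi$. This leg inserts $\tau_1$. At a vertex of type $(0,3)$ it gives zero. At any other vertex, the dilaton equation removes it and produces the factor $2-2g(v)-n(v)$, computed after the removal. For each graph without legs, these factors add up to $2-2g$.
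\end{proof}

\subsection{Continuation along Stokes lines}
The \emph{star} of a germ at the origin is the open set of points to which it continues along a segment. We say that $I$ is \emph{carried by $K$} if the star of each $f_a^I$ contains $T(\xi)$ for all $\xi\in\Omega(K)$. By (U1), this holds for evaluation at a point of $K$ and for integration along a path in $K$. It also holds for $I[\omega]=\sum_a\Res_a\upsilon\,\omega$ with $\upsilon$ holomorphic on $\Sigma\setminus K$, since then $f_a^I(w)=\upsilon(z_a(w))-\upsilon(z_a(-w))$.

\begin{lemma}\label{lem:star}
If $\xi\in\Omega(\emptyset)$, the star of $P_a$ contains $T(\xi)$ and the star of $Q_{ab}$ contains $T_2(\xi)$. Moreover, $P_a$ does not vanish on $T(\xi)$.
\end{lemma}

\begin{proof}
Let $\widetilde\Sigma$ be the universal cover. On $\widetilde\Sigma^2$ the second Cousin problem is solvable. So there is a holomorphic function $E$ which vanishes simply where the two points have the same image in $\Sigma$, and nowhere else. Then $\omega_{0,2}-\dd_1\dd_2\log E$ is holomorphic, and we make it zero by multiplying $E$ by a unit. (A component $\mathbb P^1$ is not coupled to the others by $\omega_{0,2}$. There we take $E(p,q)=p-q$ in an affine chart; the formulae below do not depend on the chart.)

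Lift the maps $z_a$ to $\widetilde\Sigma$ and put $p^\pm=z_a(\pm w)$, $q^\pm=z_b(\pm w')$. Integration gives
\begin{align}
Q_{ab}(w,w')&=\frac{E(p^+,q^+)E(p^-,q^-)}{E(p^+,q^-)E(p^-,q^+)}\Bigl(\frac{w+w'}{w-w'}\Bigr)^{2\delta_{ab}},\label{eq:Q}\\
P_a(w)^2&=4w^2\,\frac{\dd p^+}{\dd w}\,\frac{\dd p^-}{\dd w}\,\frac{\partial_1E(p^+,p^+)\,\partial_1E(p^-,p^-)}{E(p^+,p^-)E(p^-,p^+)} .\label{eq:P}
\end{align}
Away from the origin, \eqref{eq:P} is finite and non-zero by (U1), and the first denominator in \eqref{eq:Q} is non-zero by (U2). For $a=b$, the pole at $w=w'$ cancels against the numerator.
\end{proof}

\begin{lemma}\label{lem:rays}
A two-sheeted curve satisfies \eqref{eq:slits}. If $\sA<\infty$ and all rays of length $\sA$ end at zeros of $\lambda$, there are finitely many of them, and for some $\delta>0$ all other rays are longer than $(1+\delta)\sA$.
\end{lemma}

\begin{proof}
The identities \eqref{eq:action} persist under continuation. Thus $z_a$ continues along a radius exactly as long as the corresponding ray does. Fixed points of $\sigma$ are zeros of $\lambda$, so (U1) holds if and only if no $A_\gamma$ lies in $[0,\xi]$. If $z_a(w)=z_b(-w')$ as in (U2), then $z_a([0,w])$ followed by $z_b([-w',0])$ is a saddle connection with $A_\gamma=\Phi(w)+\Phi(w')\in[0,\xi]$. This proves \eqref{eq:slits}.

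Let $\gamma=z_a([0,w_\gamma))$ end at a zero of order $m$. In a suitable coordinate centred there, $z_a(w)$ is a branch of $(\Phi(w)-A_\gamma)^{1/(m+1)}$. Hence $z_a$ continues by a fixed amount beyond $|w|=|w_\gamma|$ along all neighbouring radii. The second claim follows by compactness of the circle $|\Phi|=\sA$.
\end{proof}

\section{Amplitudes for arbitrary ramification}\label{sec:ampl}

Choose coordinates $\zeta_a$ with $x-x(a)$ proportional to $\zeta_a^{r_a}$. Scale them so that the closed discs $|\zeta_a|\le2$ are disjoint coordinate discs, on which the denominators in \eqref{eq:TR} are holomorphic and vanish at most at the centre. For $k\ge1$, define differentials $e^{(a,k)}$ on $\Sigma$ by
\begin{equation}\label{eq:basis}
\int_a^{z}\omega_{0,2}(z_1,\cdot)=\sum_{k\ge1}e^{(a,k)}(z_1)\,\zeta_a(z)^k .
\end{equation}

\begin{proposition}\label{prop:ampl}
There are $c_0,\sC>0$ with the following property. For $n\ge1$ and $\chi>0$,
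\[
\omega_{g,n}=\sum_{\alpha_i=(a_i,k_i)}F_{g;\alpha_1,\dots,\alpha_n}\prod_{i=1}^ne^{\alpha_i}(z_i),
\]
where the sum is restricted to $k_1+\dots+k_n\le c_0\chi$, and
\[
|F_{g;\alpha_1,\dots,\alpha_n}|\le M_\chi:=\sC^\chi\,(\chi+1)!/\chi^4 .
\]
\end{proposition}

\begin{proof}
We use induction on $\chi$. Near $a=a_1$ we trivialise forms by $\dd\zeta/\zeta$, with $\zeta=\zeta_a$. This is invariant under the change of sheet. Insert \eqref{eq:basis} and the induction hypothesis into \eqref{eq:TR}. Then $F_{g;\alpha_1,\dots,\alpha_n}$ is a sum of constant terms of Laurent series
\[
-\zeta^{k_1}\,\Theta_Y(\zeta)\prod_iU_i(\zeta).
\]
Here $\Theta_Y$ is the inverse of the denominator, and $U_i$ is the coefficient of $\prod_{j\in J_i}e^{\alpha_j}(z_j)$ in the $i$-th factor. There are three types of factor.
\begin{itemize}
\item \emph{Inner:} $\omega_{0,2}$ with $|L_i|=2$. Then $U_i$ is one of finitely many functions holomorphic on $|\zeta|\le2$.
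\item \emph{Outer:} $\omega_{0,2}$ with $J_i=\{j\}$. Then $U_i$ is $\delta_{a,a_j}k_j\zeta^{k_j}$ times a root of unity.
\item \emph{Stable:} $\chi_i>0$. Then $U_i$ is the sum over $\beta$ of $F_{g_i;\beta,\alpha_{J_i}}\prod_{z'\in L_i}e^{\beta_{z'}}(z')$.
\end{itemize}
Let $c_0$ bound the pole orders of all $\Theta_Y$. In each case $U_i$ has order at least $\sum_{j\in J_i}k_j-c_0\chi_i$ at $0$. By \eqref{eq:chi}, a non-zero constant term requires $\sum_jk_j\le c_0+c_0(\chi-|Y|)\le c_0\chi$. This proves the first claim, and we assume this inequality from now on.

Let $\|\cdot\|_1$ and $\|\cdot\|_\infty$ be the norms of the sequence of Laurent coefficients. They satisfy $\|UV\|_p\le\|U\|_p\|V\|_1$. Below, $C$ does not depend on $\sC$. The norms $\|\cdot\|_1$ of $\Theta_Y$ and of the inner factors are at most $C$. By Cauchy's inequality, $e^{(b,k)}=\delta_{ab}\zeta^{-k}+\sum_{l\ge1}O(2^{-k-l})\zeta^l$. Take absolute values of the coefficients and sum over $b$ and $k\le c_0\chi_i$. The resulting series has $\|\cdot\|_\infty\le C$ and $\|\cdot\|_1\le C\chi_i$. A stable factor therefore obeys
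\begin{equation}\label{eq:stable}
\|U_i\|_\infty\le CM_{\chi_i}\chi_i^{|L_i|-1},\qquad\|U_i\|_1\le CM_{\chi_i}\chi_i^{|L_i|}.
\end{equation}

Fix $Y$, the partition $\{L_i\}$ and the type of each factor. There are boundedly many such choices. Put $m=|Y|$, and let there be $p$ outer and $q$ stable factors. Summing the norms of the outer factors over the choice of their variables gives at most $(\sum_jk_j)^p\le C\chi^p$. If $q=0$, then $\chi=m<r_a$ and the contribution is at most $C$.

Let $q\ge1$. Number the stable factors $1,\dots,q$ and, at the cost of a factor $q$, suppose that $\chi_1$ is the largest. Then $\chi_1\ge\chi/C$. We use the first bound of \eqref{eq:stable} for $i=1$ and the second for $i\ge2$. As $p+\sum_{i\le q}|L_i|\le m+1$, each choice of the $\chi_i$ and of the distribution of the remaining variables contributes at most
\[
C\chi^{m+1-q}\prod_{i=2}^q\chi_i\prod_{i=1}^qM_{\chi_i}.
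\]
Now $|J_i|\le\chi_i+1$, and $\chi_i$ and $|J_i|$ determine $g_i$. For given $\chi_i$ there are thus at most $\prod_{i\ge2}3\chi_i$ choices of the sizes $|J_i|$. A multinomial coefficient increases with each entry, so each choice of sizes gives at most $(\chi-m+q)!/\prod_i(\chi_i+1)!$ distributions. The total is at most
\[
C\,\sC^{\chi-m}\,\chi^{m+1-q}(\chi-m+q)!\ \chi^{-4}\sum_{\chi_2,\dots,\chi_q\ge1}\ \prod_{i=2}^q\chi_i^{-2}
\le C\,\sC^{\chi-m}\,\frac{(\chi+1)!}{\chi^4}.
\]
Since $m\ge1$, a large enough $\sC$ closes the induction.
\end{proof}

\section{The Airy curve and Fredholm determinants}\label{sec:Airy}

\subsection{The Airy kernel on three half-lines}
Let $\varrho=e^{2\pi i/3}$ and $\psi_j(x)=\varrho^j\Ai(\varrho^jx)$ for $j\in\Z/3$. These functions solve $\psi''=x\psi$ and satisfy
\begin{equation}\label{eq:wronsk}
\psi_0+\psi_1+\psi_2=0,\qquad\psi_j\psi_{j+1}'-\psi_j'\psi_{j+1}=\frac{i}{2\pi}.
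\end{equation}
Let $T=\bigcup_j\varrho^j\R_{>0}$, oriented outwards. For $w\in\varrho^j\R_{>0}$ write $x=w^2$ and $S=\Phi(w)>0$, and use primes for a second point. Set
\[
\cK(w,w')=\frac{\psi_j(x)\psi_{j'}'(x')-\psi_j'(x)\psi_{j'}(x')}{x-x'},\qquad
\kappa_{jj'}(S,S')=\tfrac23\,ww'\,e^{(S+S')/2}\,\cK(w,w').
\]
For $\br=(a_i,j_i)_{i\le k}\in(\ram\times\Z/3)^k$, put $w_i=\varrho^{j_i}(3S_i/4)^{1/3}$ and
\[
D_\br(S_1,\dots,S_k)=\det\bigl[\delta_{a_ia_l}\,\kappa_{j_ij_l}(S_i,S_l)\bigr]_{i,l\le k}.
\]
Since $\dd x=\frac23x\,\dd S/S$, we have
\begin{equation}\label{eq:measure}
\det\bigl[\delta_{a_ia_l}\cK(w_i,w_l)\bigr]\prod_i\dd x_i=D_\br\prod_ie^{-S_i}\frac{\dd S_i}{S_i}.
\end{equation}

\begin{lemma}\label{lem:kernel}
The functions $\kappa_{jj'}$ are holomorphic in $(\log S,\log S')$, and bounded for $|\arg S|,|\arg S'|\le\pi$ with $|\arg S-\arg S'|\le\frac\pi2$. As the $S_i$ tend to $+\infty$ with fixed ratio,
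\begin{equation}\label{eq:limits}
D_\br\to\frac1{12\pi}\quad(k=1),\qquad
D_\br\to\frac1{(12\pi)^2}\Bigl(\frac{w_1-w_2}{w_1+w_2}\Bigr)^{2\delta_{a_1a_2}}\quad(k=2).
\end{equation}
\end{lemma}

\begin{proof}
Put $X=\varrho^jx=(3S/4)^{2/3}$. For $|\arg X|\le\frac{5\pi}6$ one has
\[
|e^{S/2}\Ai(X)|\le C(1+|X|)^{-1/4},\qquad|e^{S/2}\Ai'(X)|\le C(1+|X|)^{1/4}.
\]
If $|x|\ge|x'|$ and $|x-x'|\ge c|x|$, this gives $|\kappa|\le C|x'/x|^{1/4}\le C$, and symmetrically. This covers $j\ne j'$, where the angle between $x$ and $x'$ is at least $\frac\pi3$. It also covers $j=j'$ with $|X-X'|\ge|X'|/4$. On the remaining disc we use the maximum principle in $X$.

On $\varrho^j\R_{>0}$ one has $\psi_j^2\sim e^{-S}/(4\pi w)$, $\psi_j'\sim-w\psi_j$ and $\cK(w,w)\sim e^{-S}/(8\pi x)$. So $\kappa\to1/(12\pi)$ on the diagonal, and $\kappa^2\to(12\pi)^{-2}\,4ww'/(w+w')^2$ in general.
\end{proof}

\begin{lemma}\label{lem:det}
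For each $\alpha>0$ there are $C,c>0$ with the following property. If $S_1,\dots,S_k$ have a common argument in $[-\frac\pi2,\frac\pi2]$ and $|S_2|,\dots,|S_k|\le R$, then
\[
|D_\br(S_1,\dots,S_k)|\prod_{i=2}^k(|S_i|/R)^\alpha\le Ce^{-ck^{3/2}} .
\]
\end{lemma}

\begin{proof}
Let $k'$ of the indices $i\ge2$ satisfy $|S_i|<Re^{-\sqrt k}$. The product is at most $e^{-\alpha k'\sqrt k}$. Sort the other $k''=k-1-k'$ indices into at most $6|\ram|\sqrt k$ cells, according to $(a_i,j_i)$ and to a unit interval containing $\log|S_i|$. If the cells have sizes $k_1,k_2,\dots$, then
\[
N:=\sum_m\binom{k_m}2\ge\frac{k''^2}{12|\ram|\sqrt k}-\frac k2 .
\]
Freeze the column variables of the determinant. In each of these $k''$ rows, let $\log S_i$ vary in the disc of radius $\frac\pi2$ about the centre of its cell. By Lemma~\ref{lem:kernel}, the determinant is bounded by $C^kk!$ on this polydisc. It is antisymmetric in the variables of each cell, so it vanishes to order $N$ at the centre. The actual values lie within $\frac12$ of the centres, and the Schwarz lemma gives $|D_\br|\le C^kk!\,\pi^{-N}$. One of $k',k''$ is at least $(k-1)/2$, and the claim follows.
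\end{proof}

\subsection{The Airy partition function}
For an odd power series $f$, define a formal series in its coefficients by
\[
\tau(f)=\exp\sum_{n\ge1,\ \chi>0}\frac1{n!}\langle\omega^{\Ai}_{g,n},f^{\otimes n}\rangle .
\]
Let $\mathsf L=\bigl(\begin{smallmatrix}0&1\\x&0\end{smallmatrix}\bigr)$. For matrices $M_i$ placed at points $x_i$, put
\[
W_1(M_1)=\tr\bigl(\mathsf L(x_1)M_1\bigr),\qquad
W_n(M_1,\dots,M_n)=-\sum_{n\text{-cycles }\pi}\frac{\tr(M_1M_{\pi(1)}\cdots M_{\pi^{n-1}(1)})}{\prod_i(x_i-x_{\pi(i)})}\quad(n\ge2).
\]
The Airy equation has formal solutions $\psi_\pm=w^{-1/2}e^{\pm\Phi/2}(1+O(w^{-3}))$. Let $\widehat V(w)$ be the matrix with eigenvectors $(\psi_\pm,\psi_\pm')^{\mathrm t}$ and eigenvalues $\pm\frac12$. It is an odd Laurent series in $1/w$. In the normalisation \eqref{eq:Airy}, the determinantal formula reads as follows.

\begin{theorem}[\cite{BE09,BDY16}; see also \cite{EGGGL}]\label{thm:BDY}
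For $n\ge1$, in each homogeneous degree,
\[
W_n\bigl(\widehat V(w_1),\dots,\widehat V(w_n)\bigr)\prod_i\dd x_i=\sum_{g\ge0}\omega^{\Ai}_{g,n}-\frac{\delta_{n,2}}2\,\frac{\dd x_1\dd x_2}{(x_1-x_2)^2}.
\]
\end{theorem}

\begin{proposition}\label{prop:Fred}
As formal series in the coefficients of $f$,
\[
\tau(f)=\sum_{k\ge0}\frac1{k!}\int_{T^k}\det\bigl[\cK(w_i,w_l)\bigr]\prod_{i=1}^k\bigl(e^{-f(w_i)}-1\bigr)\,\dd x_i .
\]
\end{proposition}

\begin{proof}
We may take $f$ to be a polynomial. Since $f(0)=0$, Lemma~\ref{lem:kernel} shows that the integrals converge absolutely, coefficient by coefficient and for each term of the determinant.

\emph{Step 1: a sectorial realisation of $f\widehat V$.} The image of $T$ in the $x$-plane consists of the half-lines $\ell_j=\varrho^{-j}\R_{>0}$. Let $\Psi_j=(\psi_j,\psi_j')^{\mathrm t}$ and $N_j=\Psi_j\cdot(\psi_j',-\psi_j)$. Let $V_j^\pm$ act by $-\frac12$ on $\Psi_j$ and by $\frac12$ on $\Psi_{j\mp1}$. These matrices are entire solutions of $M'=[\mathsf L,M]$. Evaluating on $\Psi_j$ and $\Psi_{j+1}$ and using \eqref{eq:wronsk}, we find
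\begin{equation}\label{eq:sl2}
V_j^+-V_j^-=2\pi i\,N_j,\qquad[V_j^\pm,N_j]=-N_j,\qquad\tr(V_j^\pm N_j)=0 .
\end{equation}
On the sector to the left of $\ell_j$, define $X(x)=f(w)V_j^+(x)$, with $w=\sqrt x$ continued from $\varrho^j\R_{>0}$. On the other edge $\ell_{j-1}$ this branch is opposite to the one in $T$, and $V_j^+=-V_{j-1}^-$. As $f$ is odd, the left and right boundary values of $X$ on $\ell_j$ are $f(w)V_j^\pm$, with $w\in T$. The asymptotic expansion of $\Ai$ is uniform for $|\arg|\le\frac{2\pi}3$. So at infinity, uniformly in all directions, $X$ has the expansion $\widehat X=f\widehat V$, a Laurent series in $1/x$.

\emph{Step 2: poles.} For $n\ge3$, the function $W_n$ has at most a simple pole at $x_n=x_i$. Collecting the cycles in which $n$ and $i$ are adjacent gives
\begin{equation}\label{eq:ope}
\Res_{x_n=x_i}W_n=W_{n-1}(M_1,\dots,[M_n,M_i],\dots,M_{n-1}).
\end{equation}
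The same holds for $W_2=\tr(M_1M_2)/(x_1-x_2)^2$ if $M_2$ is a scalar function times a solution of $M'=[\mathsf L,M]$ with $\tr(M_1M(x_1))=0$.

\emph{Step 3: a recursion.} For distinct $w_1,\dots,w_k\in T$, write $N(w_i)$ for the matrix $N_{j_i}(x_i)$. Define
\[
R_{k,m}(w_1,\dots,w_k)=[y_m^{-1}]\cdots[y_1^{-1}]\ W_{k+m}\bigl(N(w_1),\dots,N(w_k),\widehat X(y_1),\dots,\widehat X(y_m)\bigr),
\]
where we expand at infinity in $y_1$ first, then in $y_2$, and so on. Each extraction involves finitely many terms of $\widehat X$. It is an integral of a truncation over a large circle, so it commutes with the residues \eqref{eq:ope} in the other variables.

Perform the first $m-1$ extractions. The result is linear in $\widehat X(y_m)$, with coefficients rational in $y_m$ and with poles only at the $x_i$. Replace $\widehat X(y_m)$ by $X(y_m)$. This gives a sectorially meromorphic function of $y_m$, bounded at $0$, whose expansion at infinity has $R_{k,m}$ as coefficient of $y_m^{-1}$. By \eqref{eq:sl2}, its jump across $\ell_j$ is $2\pi i\,f(w)R_{k+1,m-1}(w_1,\dots,w_k,w)$. By \eqref{eq:sl2} and \eqref{eq:ope}, both boundary values have at most a simple pole at $x_i$, with the same residue $-f(w_i)R_{k,m-1}$. In particular the jump is regular at $x_i$, and we may move the half-lines slightly off these points. Cauchy's theorem in the three sectors gives
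\[
R_{k,m}=-\sum_{i=1}^kf(w_i)\,R_{k,m-1}-\int_Tf(w)\,R_{k+1,m-1}(w_1,\dots,w_k,w)\,\dd x .
\]

\emph{Step 4: summation.} At each step of this recursion, a factor $-f$ is attached either to an existing point or to a new one. Hence $R_{0,m}$ is the sum, over set partitions $\{B_1,\dots,B_k\}$ of $\{1,\dots,m\}$, of $\int_{T^k}R_{k,0}\prod_i(-f(w_i))^{|B_i|}\dd x_i$. Therefore
\[
\sum_{m\ge1}\frac{R_{0,m}}{m!}=\sum_{k\ge1}\frac1{k!}\int_{T^k}R_{k,0}\prod_i\bigl(e^{-f(w_i)}-1\bigr)\dd x_i .
\]
By Theorem~\ref{thm:BDY}, the left side is $\log\tau(f)$. Indeed, the unstable terms are polynomial in the last variable extracted, so they contribute nothing. On the right, the definition of $N_j$ gives $R_{k,0}=(-1)^{k-1}\sum_{k\text{-cycles }\pi}\prod_i\cK(w_i,w_{\pi(i)})$. Exponentiating produces the cycle expansion of the determinant.
\end{proof}

\subsection{An integral formula for regular curves}
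Let $\mathcal S$ be regular, let $I$ be carried by $K$, and write $f_a=f_a^I$. Define the partition function, including the terms with $n=0$, by
\[
\cZ=1+\sum_{\chi\ge1}\cZ_\chi\hbar^\chi=\exp\sum_{g,n\ge0,\ \chi>0}\frac{\hbar^\chi}{n!}\,I^{\otimes n}[\omega_{g,n}].
\]
For points $w_1,\dots,w_k$ with colours $a_1,\dots,a_k$, set
\begin{equation}\label{eq:H}
H(w_1,\dots,w_k)=\sum_{J\subseteq\{1,\dots,k\}}(-1)^{k-|J|}\prod_{i\in J}P_{a_i}(w_i)e^{-f_{a_i}(w_i)}\prod_{\substack{i,l\in J\\ i<l}}Q_{a_ia_l}(w_i,w_l).
\end{equation}
It vanishes when any $w_i$ is zero. On the simplex $\Delta_k=\{s_i>0,\ \sum s_i=1\}$ we use the measure $\dd\nu_k=\dd s_1\cdots\dd s_{k-1}/(s_1\cdots s_k)$, a unit mass if $k=1$. For $s\in\Delta_k$ and $w_i=\varrho^{j_i}(3s_i/4)^{1/3}$, put
\[
h(\br,s;u)=\frac13\sum_{\epsilon^3=u}H(\epsilon w_1,\dots,\epsilon w_k)=\sum_{\chi\ge1}h_\chi(\br,s)u^\chi,
\qquad m_\chi(\br,s)=\int_0^\infty S^{\chi-1}e^{-S}D_\br(Ss)\,\dd S .
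\]
Since $\Phi(\epsilon w_i)=s_iu$, Lemma~\ref{lem:star} shows that $h$ is holomorphic for $u\in\Omega(K)$. As $\chi\to\infty$, the ratio $m_\chi/\Gamma(\chi)$ has the limits \eqref{eq:limits}.

\begin{proposition}\label{prop:master}
For $\chi\ge1$,
\begin{equation}\label{eq:master}
\cZ_\chi=\sum_{k\ge1}\frac1{k!}\sum_{\br}\int_{\Delta_k}h_\chi(\br,s)\,m_\chi(\br,s)\,\dd\nu_k(s).
\end{equation}
Only the terms with $k\le3\chi$ can be non-zero.
\end{proposition}

\begin{proof}
Let $\varphi_a$ be odd series with indeterminate coefficients. Let $\mathbb E$ be the formal centred Gaussian expectation with $\mathbb E[\varphi_a(w)\varphi_b(w')]=G_{ab}(w,w')$. By \eqref{eq:Airy}, replacing $f(w)$ by $f(\epsilon w)$ multiplies $\langle\omega^{\Ai}_{g,n},f^{\otimes n}\rangle$ by $\epsilon^{3\chi}$. Theorem~\ref{thm:graph}, Lemma~\ref{lem:graph0} and Wick's theorem therefore give
\[
\cZ=\mathbb E\prod_a\tau\bigl((f_a+\varphi_a)(\epsilon\,\cdot)\bigr),\qquad\hbar=\epsilon^3 .
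\]
Each order in $\epsilon$ is a polynomial in the Gaussian variables. Insert Proposition~\ref{prop:Fred}. The product over $a$ is the Fredholm series of the block-diagonal kernel, and
\[
\mathbb E\prod_i\bigl(e^{-(f_{a_i}+\varphi_{a_i})(\epsilon w_i)}-1\bigr)=H(\epsilon w_1,\dots,\epsilon w_k)=O(\epsilon^k).
\]
Take the coefficient of $\epsilon^{3\chi}$, use \eqref{eq:measure}, and substitute $S_i=Ss_i$.
\end{proof}

Let $D^*(s)$ be the supremum of $|D_\br(Ss)|$ over $\br$ and $|\arg S|\le\frac\pi2$. We have $\int\prod_is_i^\alpha\,\dd\nu_k=\Gamma(\alpha)^k/\Gamma(k\alpha)\le C^k$ for $\alpha>0$. Together with Lemma~\ref{lem:det} for $\alpha=\frac16$, this gives
\begin{equation}\label{eq:summable}
\sum_{k\ge1}e^{Ck^{4/3}}\int_{\Delta_k}D^*(s)\prod_{i=1}^ks_i^{1/3}\,\dd\nu_k(s)<\infty\qquad\text{for every }C.
\end{equation}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The factorial bound}
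\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $v<1$ such that the discs $|\zeta_a|\le v$ miss $K$. Cauchy's inequality in \eqref{eq:basis} gives $\|e^{(a,k)}\|_K\le Cv^{-k}$. The sum in Proposition~\ref{prop:ampl} has at most $|\ram|^n2^{c_0\chi}$ terms, and $n\le3\chi$. Hence $\|\omega_{g,n}\|_K\le C^\chi M_\chi$, and $M_\chi\le2\sC^\chi\Gamma(\chi)$. The residues $\Res_a(\int_a^z\omega_{0,1})e^{(a,k)}(z)$ are Taylor coefficients of a function holomorphic on $|\zeta_a|\le2$. They are summable, so $|F_g|\le CM_{2g-1}$, which proves the case $n=0$.
\end{proof}

\subsection{The Borel transform}
The next lemma singles out the point of largest action. It is the only one that can come close to a singularity.

\begin{lemma}\label{lem:H}
Let $\Lambda\subset\Omega(K)$ be compact and star-shaped. For every small enough $\delta>0$ there is $C$ with the following property. Let $u\in\Omega(K)\cap\frac32\Lambda$, and let $\Phi(w_i)=s_iu$ with $s\in\Delta_k$ and $s_1\ge\dots\ge s_k$. Let $0<d\le3$. Suppose that for $j\ge2$ the function $Q_{a_1a_j}(w_1,\cdot)$ is holomorphic on $|w'|\le\delta d^{1/3}$, and bounded by $B_j\geq1$ on this disc and at $w_j$. Then
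\[
|H(w_1,\dots,w_k)|\le e^{Ck^{4/3}}\bigl(1+|P_{a_1}(w_1)e^{-f_{a_1}(w_1)}|\bigr)\prod_{j=2}^kB_j\,(s_j/d)^{1/3}.
\]
The constant is uniform over families of $f_a$ that are bounded on a neighbourhood of $\bigcup_{\xi\in\Lambda}T(\xi)$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that the closed $4\delta$-neighbourhoods of $\bigcup_{\xi\in\Lambda}T(\xi)$ and $\bigcup_{\xi\in\Lambda}T_2(\xi)$ lie in the stars of $P_a,f_a$ and of $Q_{ab}$ respectively. There $|P_ae^{-f_a}|\le C$. Moreover $|Q_{ab}(w,w')|\le e^{C|ww'|}$, because $Q_{ab}=1$ on the axes. For distinct $i,l\ge2$ we have $s_i\le\frac12$ and $s_i+s_l\le\frac23$. So these bounds apply to all factors in \eqref{eq:H} not involving $w_1$.

Put $\rho=\delta(d/k)^{1/3}$. Let each $w_j$ with $j\ge2$ and $|w_j|<\rho$ vary over the disc $|w_j|\le\rho$. The bounds above remain valid, and $\sum_j|w_j|\le Ck^{2/3}$ by H\"older's inequality. On this polydisc, therefore,
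\[
|H|\le e^{Ck^{4/3}}\bigl(1+|P_{a_1}(w_1)e^{-f_{a_1}(w_1)}|\bigr)\prod_jB_j .
\]
As $H$ vanishes on the coordinate hyperplanes, the Schwarz lemma improves this by the factor $\prod_{j\ge2}\min(1,|w_j|/\rho)\le\prod_{j\ge2}(Cks_j/d)^{1/3}$.
\end{proof}

\begin{proposition}\label{prop:Borel}
If $I$ is carried by $K$, the Borel transforms of $\cZ-1$ and $\log\cZ$ extend holomorphically to $\Omega(K)$.
\end{proposition}

\begin{proof}
Let $u$ lie in a compact star-shaped subset of $\Omega(K)$. Lemma~\ref{lem:H} applies with $d=1$ and $B_j=C$. Since the largest $s_i$ is at least $1/k$, it gives
\begin{equation}\label{eq:hbound}
|h(\br,s;u)|\le e^{Ck^{4/3}}\prod_{i=1}^ks_i^{1/3}.
\end{equation}
Next, for $|t|<1$,
\[
\widehat m(\br,s;t):=\sum_{\chi\ge1}m_\chi\frac{t^{\chi-1}}{\Gamma(\chi)}=\int_0^\infty e^{-(1-t)S}D_\br(Ss)\,\dd S .
\]
Rotating the path within $|\arg S|\le\frac\pi2$ continues $\widehat m$ to $\C\setminus[1,\infty)$, with $|\widehat m|\le CD^*(s)$ on compact subsets.

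Let $\Lambda\subset\Omega(K)$ be a compact star-shaped neighbourhood of $0$, and let $\mathcal C$ be a cycle in $\Omega(K)\setminus\Lambda$ winding once around $\Lambda$. For $\xi\in\Lambda$ and $u\in\mathcal C$, the ratio $\xi/u$ stays in a compact subset of $\C\setminus[1,\infty)$. By \eqref{eq:summable} and \eqref{eq:hbound}, the series of Hadamard products
\[
\widehat\cZ(\xi)=\sum_{k\ge1}\frac1{k!}\sum_\br\int_{\Delta_k}\dd\nu_k(s)\,\frac1{2\pi i}\oint_{\mathcal C}h(\br,s;u)\,\widehat m(\br,s;\xi/u)\,\frac{\dd u}{u^2}
\]
converges uniformly on $\Lambda$. By \eqref{eq:master}, its Taylor series is $\sum_\chi\cZ_\chi\xi^{\chi-1}/\Gamma(\chi)$.

If $|\widehat\cZ|\le M$ on $\Lambda$, its convolution powers along $[0,\xi]$ satisfy $|\widehat\cZ^{*m}|\le M^m|\xi|^{m-1}/(m-1)!$. So $\sum_m(-1)^{m-1}\widehat\cZ^{*m}/m$, the Borel transform of $\log\cZ$, also converges uniformly on $\Lambda$.
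\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $I=\sum_i\mu_iI_i$, where $I_i$ evaluates a form on a unit tangent vector at $z_i$. The bounds above are uniform for $z_i\in K$ and $|\mu_i|\le1$. The coefficient of $\mu_1\cdots\mu_n$ in $\log\cZ$ is $\sum_g\hbar^\chi\omega_{g,n}(z_1,\dots,z_n)$. Cauchy's formula in $\mu$ gives the continuation, and Cauchy's inequality in $\xi$ gives \eqref{eq:rate}.
\end{proof}

The same argument applies to any linear forms $I_i$ carried by $K$. Integrating along a path $K$ and subtracting the case $I=0$, we also obtain the continuation for the logarithm of the stable part of the wave function.

\subsection{Evaluation points and simple zeros}
We keep $I=\sum_i\mu_iI_i$ with bounded $\mu$ and $K=\{z_1,\dots,z_n\}$. From now on $\sA$ stands for $\sA(K)$. In cases (ii) and (iii) of Theorem~\ref{thm:C} this is $\sA(\emptyset)$, and in case (i) it is $|\Phi(w_*)|$ by Definition~\ref{def:Omega}. Put
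\[
\eta(u)=\min_A|1-u/A|,
\]
where $A$ runs over $\pm\Phi(w_*)$ in case (i), and over the $A_\gamma$ with $\gamma\in\mathcal R$ otherwise. Let $\mathbb D$ be the set of $u$ with $|u|<(1+\delta)\sA$ such that $u\ne A$ and $|\arg(u/A-1)|>\frac\pi4$ for all these $A$. For small $\delta$ we have $\mathbb D\subset\Omega(K)$, by hypothesis in case (i) and by Lemma~\ref{lem:rays} otherwise. Moreover $\eta(su)\ge c\,\eta(u)$ for $u\in\mathbb D$ and $0\le s\le1$. We apply Lemma~\ref{lem:H} with $\Lambda=\{|u|\le\frac34\sA\}$, and we use two standard facts.
\begin{itemize}
\item[(T)] If $h$ is holomorphic on $\mathbb D$ and $|h|\le M\eta^{-\alpha}$ with $\alpha\ge0$, then $|h_\chi|\le CM\chi^{\alpha-1}\sA^{-\chi}$, where $C$ depends only on $\alpha$ and $\mathbb D$ \cite{FO90}.
\item[(L)] Let $\beta>-1$ and $\cZ_\chi=O(\Gamma(\chi+\beta)\sA^{-\chi})$. Then the coefficients of $1/\cZ$ obey the same bound, and $(\log\cZ)_\chi=\cZ_\chi+O(\Gamma(\chi+\beta-1)\sA^{-\chi})$.
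\end{itemize}
Fact (L) follows by induction from $\cZ\cdot\cZ^{-1}=1$, from $\cZ\,\partial_\hbar\log\cZ=\partial_\hbar\cZ$, and from
\begin{equation}\label{eq:conv}
\sum_{j=1}^{\chi-1}\Gamma(j+\beta)\Gamma(\chi-j+\beta)=O\bigl(\Gamma(\chi+\beta-1)\bigr).
\end{equation}
All upper bounds below are uniform in $\mu$. Taylor coefficients in $\mu$ may therefore be extracted from the asymptotic formulae.

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Near the endpoint $w_\gamma$ of the radius of $\gamma\in\mathcal R$, the points $z_a(\pm w)$ are locally biholomorphic functions of $v=(1-\Phi(w)/A_\gamma)^{1/2}$. They are distinct, since simple zeros of $\lambda$ are not fixed by $\sigma$. By \eqref{eq:P}, $vP_a(w)$ is holomorphic and non-zero at $v=0$, with value $p_\gamma$. The function $f_a$ is holomorphic in $v$. No saddle connection has length at most $\sA$, so (U2) still holds at $\xi=A_\gamma$. By \eqref{eq:Q} and compactness, Lemma~\ref{lem:H} applies on $\mathbb D$ with $d=1$ and $B_j=C$. With $\alpha=\frac12$ it gives
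\begin{equation}\label{eq:one}
|h(\br,s;u)|\le e^{Ck^{4/3}}\,\eta(u)^{-\alpha}\prod_is_i^{1/3}.
\end{equation}
Divide \eqref{eq:master} by $\Gamma(\chi)\chi^{\alpha-1}\sA^{-\chi}$. By (T) and \eqref{eq:summable}, dominated convergence applies. For $k\ge2$ and fixed $s$, every $s_i$ is less than $1$. Then $h$ is holomorphic on a disc of radius greater than $\sA$, and the limit is zero. For $k=1$,
\begin{equation}\label{eq:k1}
\sum_\br h(\br;u)=\sum_a\sum_{\Phi(w)=u}\bigl(P_a(w)e^{-f_a(w)}-1\bigr),
\end{equation}
and $m_\chi\sim\Gamma(\chi)/(12\pi)$. On $\mathbb D$, the function \eqref{eq:k1} equals $\sum_\gamma p_\gamma e^{-f_a(w_\gamma)}(1-u/A_\gamma)^{-1/2}+O(1)$. Hence
\[
\cZ_\chi=\Gamma(\chi-\tfrac12)\Bigl(\sum_{\gamma\in\mathcal R}\frac{p_\gamma}{12\pi^{3/2}}\,e^{-f_a(w_\gamma)}A_\gamma^{-\chi}+o(\sA^{-\chi})\Bigr),
\]
where $f_a(w_\gamma)=\sum_i\mu_i\int_{\hat\gamma}\omega_{0,2}(\cdot,z_i)$. Apply (L) and take the coefficient of $\mu_1\cdots\mu_n$.
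\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
On discs slightly larger than $|w|\le|w_*|$, the only singularities are simple poles of the odd function $f^{I_1}_a$ at $\pm w_*$. Near $w_*$,
\[
f_a^{I_1}(w)\sim\frac{\dd w_*}{w_*-w}\sim3\,\frac{\dd w_*}{w_*}\Bigl(1-\frac{\Phi(w)}{\Phi(w_*)}\Bigr)^{-1}.
\]
For $u\in\mathbb D$, apply Lemma~\ref{lem:H} with $d=1$, $B_j=C$ and $|\mu_1|=\eta(u)$, so that $f_{a_1}(w_1)$ stays bounded. By Cauchy's inequality, $\partial_{\mu_1}h$ at $\mu_1=0$ satisfies \eqref{eq:one} with $\alpha=1$. As before, only $k=1$ survives. The two poles of the derivative of \eqref{eq:k1} give, at $\mu_1=0$,
\[
\partial_{\mu_1}\cZ_\chi=-\frac{\Gamma(\chi)}{4\pi\,\Phi(w_*)^\chi}\Bigl(P_a(w_*)\frac{\dd w_*}{w_*}\bigl(e^{-f_a(w_*)}-(-1)^\chi e^{f_a(w_*)}\bigr)+o(1)\Bigr).
\]
At $\mu_1=0$ the form $I$ is carried by $\{z_2,\dots,z_n\}$, so $\cZ_\chi=O(\Gamma(\chi)\sA^{-\chi})$ by Proposition~\ref{prop:Borel}. By (L) and \eqref{eq:conv}, $\partial_{\mu_1}\log\cZ=\cZ^{-1}\partial_{\mu_1}\cZ$ has the same asymptotics. Take the coefficient of $\mu_2\cdots\mu_n$ and use $\chi\equiv n\pmod2$.
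\end{proof}

\subsection{Saddle connections}
If $\gamma$ is a saddle connection from $a$ to $b$, let $\gamma^*$ be $\sigma\gamma$ run backwards. It goes from $b$ to $a$ and has $A_{\gamma^*}=A_\gamma$. It differs from $\gamma$, since otherwise the midpoint would be fixed by $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:C}(iii)]
We work in the disc $|u|<\sA$, where the $f_a$ are bounded and
\begin{equation}\label{eq:eta}
\tfrac13\bigl(\eta(u)+1-s\bigr)\le\eta(su)\le\eta(u)+1-s\qquad(0\le s\le1).
\end{equation}

\emph{Step 1: the singularities.} Let $\Phi(w)=su$ and $\Phi(w')=s'u$, with $s\ge s'\ge0$ and $s+s'\le1$. Put $d=\eta(u)+1-s$. We claim that, for all colours and some $\delta>0$,
\begin{equation}\label{eq:local}
|P(w)|\le\frac Cd,\qquad|Q(w,w')|\le\frac{Cd^2}{(d-s')^2},\qquad|Q(w,w'')|\le C\ \text{ for }|w''|\le\delta d^{1/3},
\end{equation}
with $Q(w,\cdot)$ holomorphic on the last disc. By compactness, it is enough to check this near the limiting configurations at which (U1) or (U2) fails. These have $u=A_\gamma$ for some $\gamma\in\mathcal R$, say from $a$ to $b$, and are of two kinds.

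In the first kind, $w$ and $w'$ are interior points of the radii of $\gamma$ and $\gamma^*$, and $s+s'=1$. We call this a \emph{collision}. In the local coordinate $\int\lambda$, the points $z_a(w)$ and $z_b(-w')$ have coordinates $\Phi(w)$ and $A_\gamma-\Phi(w')$. By \eqref{eq:Q}, $Q_{ab}$ has a double pole along $\Phi(w)+\Phi(w')=A_\gamma$. Since $d$ is bounded below nearby, \eqref{eq:local} follows from \eqref{eq:eta}.

In the second kind, $w=w_\gamma$ and $w'=0$. Write $z_a(\pm w)=z_b(\pm v)$. Then $\Phi(v)=\Phi(w)-A_\gamma$, so $|v|^3$ is comparable to $d$ and $\dd v/\dd w=w^2/v^2$. By \eqref{eq:P}, $P_a=O(v^{-3})$. By \eqref{eq:Q}, $Q_{ab'}$ is a holomorphic function of $(v,w')$ times $\bigl(\frac{v-w'}{v+w'}\bigr)^{2\delta_{bb'}}$. This gives the third bound. For the second, note that $|w'|\le C|v|$, whence
\[
\Bigl|\frac{v-w'}{v+w'}\Bigr|\le\frac{C|v|^3}{|\Phi(v)+\Phi(w')|}=\frac{C|v|^3}{|(s+s')u-A_\gamma|}\le\frac{Cd}{d-s'} .
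\]

\emph{Step 2: negligible terms.} We estimate $h_\chi$ by Cauchy's formula on $|u|=(1-1/\chi)\sA$. On this circle the mean of $\eta^{-\alpha}$ is $O(\chi^{\alpha-1})$ for $\alpha>1$, and $O(\log\chi)$ for $\alpha=1$. We measure contributions to \eqref{eq:master} in units of $\Gamma(\chi)\sA^{-\chi}$. By \eqref{eq:local}, the term $k=1$ is $O(\log\chi)$.

For $k\ge2$ we may assume by symmetry that $s_1\ge\dots\ge s_k$. Put $s_1=1-\theta$ and $s_j=\theta t_j$ for $j\ge2$. Then $\dd\nu_k(s)\le k\,\theta^{-1}\dd\theta\,\dd\nu_{k-1}(t)$. Apply Lemma~\ref{lem:H} with $d=\eta+\theta$. For $j\ge3$ we have $s_j\le\theta/2$, so $B_j=C$ is allowed. We obtain
\begin{equation}\label{eq:two}
|h(\br,s;u)|\le e^{Ck^{4/3}}\,\Xi\prod_{j\ge2}t_j^{1/3},\qquad
\Xi=\frac{(\eta+\theta)^{2/3}\,\theta^{1/3}}{(\eta+\theta(1-t_2))^2}.
\end{equation}
Splitting the integral at $\theta=\eta$ gives, for $0<\theta_0\le1$,
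\begin{equation}\label{eq:Xi}
\int_0^{\theta_0}\Xi\,\frac{\dd\theta}\theta\le\frac C\eta+\frac{C\theta_0}{\eta\,(\eta+\theta_0(1-t_2))}.
\end{equation}
If $k\ge3$, then $1-t_2\ge t_3$, and for $\theta_0=1$ the right side is at most $C\eta^{-11/6}t_3^{-1/6}$. Lemma~\ref{lem:det} with $R=\theta S$ gives
\[
|m_\chi|\le C\,\Gamma(\chi)\,e^{-ck^{3/2}}\prod_{j\geq2}t_j^{-1/12}.
\]
The remaining factor is at most $\prod_jt_j^{1/12}$, whose integral is at most $C^k$. So the terms with $k\ge3$ add up to $O(\chi^{5/6})$. If $k=2$, then $t_2=1$, and \eqref{eq:Xi} shows that the region $\min(s_1,s_2)\le\theta_0$ contributes $O(\log\chi+\theta_0\chi)$, uniformly in $\theta_0$.

\emph{Step 3: the main term.} Let $k=2$ and fix $s$. On a disc of radius greater than $\sA$, the function $h$ is holomorphic except for double poles at collisions. We compute their leading coefficients.

Let $\mathcal N$ be a thin $\sigma$-invariant neighbourhood of $\gamma\cup\sigma\gamma$. The image of $\gamma$ in $\mathcal N/\sigma$ is a simple arc if $a\ne b$ and a simple loop if $a=b$. So $\mathcal N/\sigma$ is a disc or an annulus. Embed it in $\mathbb P^1$ with $a$ at $0$. In the first case place $b$ at $\infty$. In the second case the double cover is non-trivial over exactly one end of the annulus, and we place $\infty$ beyond that end. The square root of the embedding is an injective map $\zeta\colon\mathcal N\to\mathbb P^1$ with $\zeta\circ\sigma=-\zeta$. Write $\omega_{0,2}=\frac{\dd\zeta\,\dd\zeta'}{(\zeta-\zeta')^2}+\phi$, with $\phi$ holomorphic on $\mathcal N^2$.

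Put $\zeta=\zeta(z_a(w))$ and $\zeta'=\zeta(z_b(w'))$. If $\phi$ were zero, \eqref{eq:P} and $P(0)=1$ would give $P_a=\frac w\zeta\frac{\dd\zeta}{\dd w}$ and $P_b=-\varepsilon_\gamma\frac{w'}{\zeta'}\frac{\dd\zeta'}{\dd w'}$. With \eqref{eq:Q} and \eqref{eq:GPQ}, we get in general
\[
P_a(w)P_b(w')Q_{ab}(w,w')\Bigl(\frac{w-w'}{w+w'}\Bigr)^{2\delta_{ab}}\frac{\dd w\,\dd w'}{ww'}
=-\varepsilon_\gamma\Bigl(\frac{\zeta-\zeta'}{\zeta+\zeta'}\Bigr)^2\frac{\dd\zeta\,\dd\zeta'}{\zeta\zeta'}\,
\exp\Bigl(\frac12\int_{\mathfrak c}\int_{\mathfrak c}\phi\Bigr),
\]
where $\mathfrak c=z_a([-w,w])+z_b([-w',w'])$. At the collision, $\zeta'=-\zeta$ and $\mathfrak c=\hat\gamma$. The double periods of $\phi$ and $\omega_{0,2}$ on $\hat\gamma$ agree. With $\Phi=\Phi(w)=s_1u$ and $\Phi'=\Phi(w')=s_2u$, we have
\[
\frac{\dd\zeta\,\dd\zeta'}{(\zeta+\zeta')^2}\sim\frac{\dd\Phi\,\dd\Phi'}{(\Phi+\Phi'-A_\gamma)^2},\qquad
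\frac{\dd w\,\dd w'}{ww'}=\frac{\dd\Phi\,\dd\Phi'}{9\,\Phi\Phi'} .
\]
Put $f_\gamma=\sum_i\mu_i\oint_{\hat\gamma}\omega_{0,2}(\cdot,z_i)$. As $u\to A_\gamma$, we conclude that
\[
H(w,w')\Bigl(\frac{w-w'}{w+w'}\Bigr)^{2\delta_{ab}}\sim36\,s_1s_2\cdot8\pi^2c_\gamma\,e^{-f_\gamma}\,(1-u/A_\gamma)^{-2}.
\]
For fixed $s$ there is one collision for each $\gamma\in\mathcal R$. It arises from three pairs $(\br,\epsilon)$, each with weight $\frac13$. The second factor on the left is supplied by the limit \eqref{eq:limits} of $m_\chi/\Gamma(\chi)$. Since $\frac1{2!}\cdot36\cdot8\pi^2/(12\pi)^2=1$,
\[
\frac1{2!}\sum_\br h_\chi m_\chi=\Gamma(\chi+1)\Bigl(s_1s_2\sum_{\gamma\in\mathcal R}c_\gamma e^{-f_\gamma}A_\gamma^{-\chi}+o(\sA^{-\chi})\Bigr).
\]
Integrate against $\dd s_1/(s_1s_2)$ over $[\theta_0,1-\theta_0]$, using \eqref{eq:two} for domination. Letting $\theta_0\to0$ and using Step 2, we find
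\[
\cZ_\chi=\Gamma(\chi+1)\Bigl(\sum_{\gamma\in\mathcal R}c_\gamma e^{-f_\gamma}A_\gamma^{-\chi}+o(\sA^{-\chi})\Bigr).
\]
Apply (L) and take the coefficient of $\mu_1\cdots\mu_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $\overline\Sigma$ be the compact curve, which has positive genus, and let $\Sigma$ be the complement of the poles of $\lambda=2y\,\dd x$. The metric $|\lambda|$ is complete and its zeros are the points of $\ram$. So $\sA<\infty$ and Theorem~\ref{thm:C}(iii) applies. The rays in $\mathcal R$ come in groups of four, namely $\gamma,\gamma^*,\sigma\gamma,\sigma\gamma^*$, which contribute equally to $F_g$.

The periods on the anti-invariant part of $H_1(\Sigma,\Z)$ are local coordinates on the moduli space of such differentials \cite[Theorem~4.12]{BS15}. Two integral linear forms have equal modulus only on a null set, unless they agree up to sign. So for almost every $q$, all the classes $\hat\gamma$ with $\gamma\in\mathcal R$ agree up to sign. They then have the same $A_\gamma^2$ and the same double period.

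They also have the same $\varepsilon_\gamma$. Indeed, $\sigma$ acts by $-1$ on $H_1(\overline\Sigma,\Z)$, so $\hat\gamma=2\gamma$ there if $\gamma$ is closed. If $\gamma$ joins distinct branch points, then $\hat\gamma$ is non-zero modulo $2$, because the genus is positive. The formula follows with $N=\varepsilon_\gamma|\mathcal R|/4$.
\end{proof}

\section{Examples of applications}

The first three examples have known answers, so they test both the rate and the constants. Unless stated otherwise, $\omega_{0,2}=\frac{\dd z_1\dd z_2}{(z_1-z_2)^2}$.

\medskip\noindent\textbf{Weil--Petersson volumes and Painlev\'e~I.}
Let $x=z^2$ and $y=-\sin(2\pi z)/4\pi$, and put $\mathcal A(z)=\int_0^z\lambda=(2\pi z\cos2\pi z-\sin2\pi z)/4\pi^3$. One has $|\mathcal A|\ge1/2\pi^2$ on $\operatorname{Re}z=\pm1$, and $\mathcal A\to\infty$ at both ends of the strip between these lines. So the shortest rays are the segments from $0$ to $\pm z_*$, with $z_*=\frac12$. This gives $\sA^{-1}=4\pi^2\approx39.5$, whereas the bound of \cite{BEG} is about $222.9$. As $P=3\mathcal A/(z\mathcal A')$, Theorem~\ref{thm:C}(ii) reads
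\[
F_g\sim\frac1{2\pi^{3/2}z_*}\sqrt{\frac{\sA}{2\mathcal A''(z_*)}}\ \frac{\Gamma(2g-\frac52)}{\sA^{2g-2}}
\sim\frac{(2g-3)!\,(4\pi^2)^{2g-3}}{\sqrt{\pi g}} .
\]
This is Zograf's formula, with the constant proved in \cite{W26,LX26}. For $y=z^3-3z$ the first formula holds with $z_*=\sqrt3$, $\sA=24\sqrt3/5$ and $\mathcal A''(z_*)=24\sqrt3$. It gives $F_g\sim(2\pi)^{-3/2}(30g)^{-1/2}\,\Gamma(2g-2)\,\sA^{2-2g}$, in agreement with \cite{Kap04}.

\medskip\noindent\textbf{The Euler characteristic of $\mathcal M_g$.}
For $x=z+z^{-1}$ and $y=-z$, the rays of finite length are the four oriented halves of the unit circle, with $A_\gamma=\pm2\pi i$. Thus $\sA^{-1}=1/2\pi\approx0.159$, against about $12.3$ in \cite{BEG}. Theorem~\ref{thm:C}(iii) gives $F_g\sim(2g-2)!\,(2\pi i)^{2-2g}/2\pi^2$. This is the behaviour of the Harer--Zagier number $B_{2g}/(2g(2g-2))$ \cite{HZ86}.

\medskip\noindent\textbf{Masur--Veech volumes.}
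On the disc $|z|<\frac12$, take $x=z^2$, $y=-z/2$ and $\omega_{0,2}=\frac12\bigl((z_1-z_2)^{-2}+\pi^2\sin^{-2}\pi(z_1-z_2)\bigr)\dd z_1\dd z_2$ \cite{And23}. All rays leave the disc at length $\frac1{12}$. Proposition~\ref{prop:Borel} with $I[\omega]=\Res_0z\,\omega$ gives the rate $\sA^{-1}=12$ for the amplitudes that compute the volumes. This corresponds to the growth $(8/3)^{4g}$ of the volumes, which is the true one \cite{Agg21}.

\medskip\noindent\textbf{Maps and multi-cut matrix models.}
The curve of a one-matrix model with polynomial potential is $y^2=q(x)$ with $q$ a polynomial, up to a shift of $y$ by a function of $x$. Suppose that $q$ has only simple and double zeros. The normalised curve is then two-sheeted, with $\ram$ above the simple zeros and with simple zeros of $\lambda$ above the double ones. If all shortest rays end at double zeros of $q$, Theorem~\ref{thm:C}(ii) gives the behaviour $\Gamma(2g-\frac52)A^{2-2g}$ predicted for one cut in \cite{MSW08}. If they all end at simple zeros, Theorem~\ref{thm:C}(iii) gives the behaviour $\Gamma(2g-1)A^{2-2g}$ expected from \cite{GM23,IM24}. Both statements hold for any number of cuts and for complex couplings.

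\end{document}
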